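# A short proof of pointwise convergence of replicator dynamics in linear congestion and network coordination games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panageas and Piliouras proved that every trajectory of the replicator dynamics in a linear congestion game or a network coordination game converges to a single rest point, even when the rest points form a continuum. We deduce this from one elementary inequality for symmetric matrices. The proof needs no entropy, accumulation points, trapping argument or real algebraic geometry, and it shows that every trajectory has finite length. We also prove the companion result, that almost every trajectory converges to a weakly stable Nash equilibrium, without the center-stable manifold theorem.

## 1. The theorem

There are $N$ players, each with finitely many strategies. A mixed profile $p$ has one coordinate $p_a$ for each pair $a=(i,\gamma)$ of a player and a strategy. It lies in a product of simplices $\Delta$. Let $u_{i\gamma}(p)$ be the expected payoff, or minus the expected cost, of player $i$ when she plays $\gamma$. The replicator dynamics is

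$$
\dot p_a=p_a g_a,\qquad g_{i\gamma}=u_{i\gamma}-\bar u_i,\qquad \bar u_i=\sum_\gamma p_{i\gamma}u_{i\gamma}. \tag{1}
$$

This polynomial vector field is tangent to every face of the compact set $\Delta$. Solutions starting in $\Delta$ therefore exist for all real times and stay in $\Delta$.

In a network coordination game, each edge $ij$ of a graph carries a common payoff matrix $A_{ij}=A_{ji}^{\top}$, and

$$
u_{i\gamma}=\sum_{j\sim i}\sum_\delta A_{ij}^{\gamma\delta}\,p_{j\delta}.
$$

In a linear congestion game, strategies are sets of resources, resource $e$ costs $\alpha_e k+\beta_e$ under load $k$, and

$$
u_{i\gamma}=-\sum_{j\ne i}\sum_\delta\Big(\sum_{e\in\gamma\cap\delta}\alpha_e\Big)p_{j\delta}-\sum_{e\in\gamma}(\alpha_e+\beta_e).
$$

So in both cases

$$
u(p)=Ap+b\quad\text{with } A \text{ symmetric}. \tag{2}
$$

**Theorem 1.** *Assume (2). For every initial condition in $\Delta$, the solution of (1) satisfies $\int_0^\infty|\dot p|\,dt<\infty$ and converges to a rest point.*

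Here $|\cdot|$ is the Euclidean norm. Theorem 1 contains the main theorem of Panageas and Piliouras [9, Theorem 3.1], which asserts convergence for the two classes of games above.

## 2. Earlier proofs and what is new

Two methods are known for results of this kind. Hong [2] presents both for symmetric Lotka–Volterra systems.

**Entropy trapping.** This method is due to Akin and Hofbauer [1] and Losert and Akin [6], and it is the one used in [9]. It is the simplest earlier self-contained proof that I know. After showing that the potential is monotone, it takes five steps.

1. Choose an accumulation point $q$, which is a rest point by the invariance principle.
2. Introduce the relative entropy to $q$, with its positivity and its behavior at zero coordinates.
3. Differentiate the entropy and use symmetry. This leaves an error term that can have the wrong sign.
4. Sort the strategies by their payoffs at $q$ and control the error near $q$. This is done with the growth of the potential in [1] and with a corrected Lyapunov function in [9].
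5. Show that the trajectory is eventually trapped in the neighborhood where this control holds.

**Gradient inequalities.** In the coordinates $\sqrt{p_a}$, equation (1) is an analytic gradient flow, so Łojasiewicz's theorem [5] applies. See [2, 3] for this substitution and [10] for a recent general framework. This route covers more potentials, but it leaves the difficulty to a deep theorem of real analytic geometry.

For the discrete-time single-population equation, convergence goes back to Lyubich, Maistrovskii and Ol'khovskii [7]. As I recall their argument, it proves a gradient inequality locally near an equilibrium, with the same exponent as below. I have not rechecked their text. That exponent also occurs for convex problems in squared variables [8].

**What is new.** We replace the five steps above by a global homogeneous inequality (Lemma 2), one matrix multiplication and one integration. The lemma is proved by splitting a vector into its large and small entries, and its only prerequisite is that symmetric matrices are diagonalizable. The convergence proof never examines a rest point or a neighborhood of one, and it treats boundary and interior points alike.

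I have not found Lemma 2 in this form, or this deduction from it, in the literature. The final integration is Łojasiewicz's standard length estimate, written out in full. The contribution is the proof. I claim no priority for finite length, for the exponent, or for the rates in Section 4.

## 3. Proof of Theorem 1

**Lemma 2.** *For every real symmetric matrix $M$ there is a constant $C>0$ such that, for all real vectors $x$,*

$$
|x^\top Mx|^{3/2}\le C\sum_a |x_a|\,(Mx)_a^2 .
$$

*Proof.* If the sum is $0$, then every $x_a(Mx)_a$ is $0$, and so is the left side. Both sides are homogeneous of degree $3$, so it suffices to bound $|x^\top Mx|$ in terms of $M$ when the sum is $1$.

Let $S=\{a:|x_a|>1\}$. There are finitely many possible sets $S$, so the bounds may also depend on $S$. Write $x=y+z$, with $y$ supported on $S$ and $z$ off $S$. Then

$$
x^\top Mx=y^\top My+2z^\top Mx-z^\top Mz .
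$$

The last term is bounded because $|z_a|\le1$. The middle term is bounded because $z_a^2(Mx)_a^2\le|x_a|(Mx)_a^2\le1$.

For the first term, let $M_S$ be the principal submatrix on $S$. For $a\in S$ we have $|(Mx)_a|\le 1$, so $M_Sy_S=(Mx)_S-(Mz)_S$ is bounded. In an orthonormal eigenbasis of $M_S$, this says that the coordinates of $y_S$ belonging to nonzero eigenvalues are bounded. Only these coordinates contribute to $y_S^\top M_Sy_S=y^\top My$. ∎

*Proof of Theorem 1.* Put

$$
\Psi=p^\top Ap+2b^\top p,\qquad V=\sum_a p_ag_a^2 .
$$

Each player has $\sum_\gamma p_{i\gamma}g_{i\gamma}=0$, and $0\le p_a\le1$. Hence

$$
\dot\Psi=2\sum_a u_ap_ag_a=2V,\qquad |\dot p|^2\le V. \tag{3}
$$

So $\Psi$ increases to a finite limit $\Psi_\infty$. The gap $h=\Psi_\infty-\Psi$ decreases to $0$, with $\dot h=-2V$. If $h$ reaches $0$, then by (3) the trajectory is constant from then on. We may thus assume $h>0$.

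Let $B$ be the matrix that sums each player's coordinates, so that $Bp=\mathbf 1$ and $g=Ap+b-B^\top\bar u$. Since $\mathbf 1^\top\bar u=p^\top Ap+b^\top p$, we have

$$
\underbrace{\begin{pmatrix}A&-B^\top&b\\-B&0&\mathbf 1\\ b^\top&\mathbf 1^\top&-\Psi_\infty\end{pmatrix}}_{M}\;
\underbrace{\begin{pmatrix}p\\ \bar u\\ 1\end{pmatrix}}_{x}
=\begin{pmatrix}g\\0\\-h\end{pmatrix}.
$$

The matrix $M$ is symmetric and does not depend on time, and $x^\top Mx=p^\top g-h=-h$. Lemma 2 gives $h^{3/2}\le C(V+h^2)$. Since $h\to0$, for all large $t$ we have $Ch^2\le\frac12h^{3/2}$, and therefore

$$
h^{3/2}\le 2CV. \tag{4}
$$

For these $t$,

$$
|\dot p|\le\frac{V}{\sqrt V}\le\sqrt{2C}\,\frac{V}{h^{3/4}}=-2\sqrt{2C}\,\frac{d}{dt}h^{1/4},
$$

and so

$$
\int_t^\infty|\dot p|\le2\sqrt{2C}\,h(t)^{1/4}. \tag{5}
$$

Thus the trajectory has finite length and converges to a point $q$. Its velocity is integrable and tends to the value of the vector field at $q$, so that value is $0$. ∎

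This completes the proof of the main theorem. It does not depend on the remaining sections.

## 4. Remarks

**Where the argument comes from.** For a single population with $b=0$,

$$
V=\sum_a p_a(Ap)_a^2-(p^\top Ap)^2 .
$$

Monotonicity of the potential is therefore the Cauchy–Schwarz inequality $|p^\top Ap|^2\le\sum_a p_a(Ap)_a^2$. Lemma 2 lowers the exponent from $2$ to $3/2$ at the cost of a constant, and any exponent below $2$ would give convergence. The matrix $M$ carries this over to several players. It is the matrix of the Lagrangian $\Psi(p)-\Psi_\infty-2\lambda^\top(Bp-\mathbf 1)$ in the variables $(p,\lambda,1)$.

**Rates.** By (4), $\frac{d}{dt}h^{-1/2}=Vh^{-3/2}\ge 1/(2C)$ for large $t$. Hence $h=O(t^{-2})$, and (5) gives $|p(t)-q|=O(t^{-1/2})$. The constants depend on the trajectory.

The first rate is sharp. Let two players have two strategies each. Both receive $-1$ if both choose the first strategy, and $0$ otherwise. From a symmetric interior start, the probability $s$ of that strategy obeys $\dot s=-s^2(1-s)$. So $s\sim1/t$ and $h=2s^2\sim2/t^2$.

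**Other dynamics.** The length estimate uses the dynamics only through (3), and it tolerates constant factors there. Every $C^1$ path in $\Delta$ with $\dot\Psi\ge cV$ and $|\dot p|^2\le c'V$, for constants $c,c'>0$, has finite length by the same proof.

## 5. The limit of almost every trajectory

Panageas and Piliouras combine pointwise convergence with the center-stable manifold theorem and a result of Kleinberg, Piliouras and Tardos [4] to identify the typical limit [9, Theorem 3.5 and Corollary 3.6]. We prove this directly as well.

Measure and Jacobians refer to the affine hull of $\Delta$, whose tangent space is $\ker B$. A rest point is *unstable* if its Jacobian has an eigenvalue with positive real part. A Nash equilibrium is *weakly stable* [4] if, whenever one player switches to a pure strategy in her support, every other player stays indifferent among the strategies in his own support.

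**Theorem 3.** *In a linear congestion game or a network coordination game:*

*(i) the initial conditions whose limit is unstable form a null set;*

*(ii) every rest point that is not unstable is a weakly stable Nash equilibrium.*

*Hence, by Theorem 1, almost every trajectory converges to a weakly stable Nash equilibrium.*

For (i) we apply Lyapunov's classical quadratic form for instability to the difference of two trajectories, as in the cone arguments of invariant manifold theory. The final covering step is as in [9]. For (ii) we use Shahshahani's inner product.

*Proof of (i).* Identify the affine hull with $\mathbb R^d$. Let $F$ be the vector field, $q$ an unstable rest point, and $J=DF(q)$. Choose $\mu>0$ so that $L=J-\mu I$ has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda>0$, and so that no two eigenvalues of $L$, equal or distinct, sum to $0$. All sufficiently small $\mu>0$ work.

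These sums are the eigenvalues of the linear map $H\mapsto L^\top H+HL$. So there is a unique real matrix $H$ with

$$
L^\top H+HL=I,
$$

and $H$ is symmetric by uniqueness. If $Lv=\lambda v$ with $v\neq0$, then $2\operatorname{Re}\lambda\cdot v^*Hv=|v|^2>0$. Hence the real or imaginary part of $v$ is a vector $\xi$ with $\xi^\top H\xi>0$.

Take a closed ball $U_q$ around $q$ on which $2\|H\|\,\|DF-J\|\le1$. Let $K_q$ be the closed set of points of $\Delta$ whose forward trajectory stays in $U_q$. By the mean value inequality, the difference $w$ of two such trajectories satisfies $\dot w=Jw+r$ with $2\|H\|\,|r|\le|w|$. Therefore

$$
\frac{d}{dt}\,w^\top Hw=2\mu\,w^\top Hw+|w|^2+2w^\top Hr\ \ge\ 2\mu\,w^\top Hw .
$$

Since $w$ stays bounded, $w(0)^\top Hw(0)\le0$. So $K_q$ meets each line parallel to $\xi$ at most once, and it is null by Fubini's theorem.

The interiors of countably many balls $U_q$ cover all unstable rest points. A trajectory with an unstable limit lies in one of the corresponding sets $K_q$ at some integer time $n$. The time $-n$ map of the flow is Lipschitz on $\Delta$, so it sends null sets to null sets. The initial conditions in question thus lie in a countable union of null sets. ∎

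*Proof of (ii).* Let $q$ be a rest point that is not unstable. Its Jacobian acts on $\ker B$ by

$$
(Jw)_a=g_a(q)\,w_a+q_a\,Dg_a(q)\,w. \tag{6}
$$

If $q_a>0$, then $g_a(q)=0$. If $q_a=0$, then by (6) the nonzero functional $w\mapsto w_a$ is a left eigenvector of $J$ with eigenvalue $g_a(q)$, so $g_a(q)\le0$. Thus $q$ is a Nash equilibrium.

Let $W$ consist of the vectors in $\ker B$ that vanish off the support of $q$. By (6), $W$ is $J$-invariant. Give it the inner product $\langle v,w\rangle=\sum_{q_a>0}v_aw_a/q_a$. For $v,w\in W$, equation (6) and $Bv=0$ give

$$
\langle v,Jw\rangle=v^\top Dg(q)\,w=v^\top Aw .
$$

So $J|_W$ is self-adjoint. It has no positive eigenvalue, and hence $w^\top Aw\le0$ on $W$.

Let $q'$ arise from $q$ when player $j$ switches to a pure strategy in her support, and put $w=q'-q$. Let $\gamma\ne\gamma'$ be in the support of a player $i\ne j$. Let $v$ have entry $1$ at $(i,\gamma)$, entry $-1$ at $(i,\gamma')$, and $0$ elsewhere. Both $v$ and $w$ lie in $W$.

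In both classes of games, the block of $A$ linking a player to herself is zero, so $v^\top Av=w^\top Aw=0$. The two inequalities $(v\pm w)^\top A(v\pm w)\le0$ then force $v^\top Aw=0$. Consequently

$$
u_{i\gamma}(q')-u_{i\gamma'}(q')=v^\top u(q)+v^\top Aw=0,
$$

which is weak stability. ∎

## References

1. E. Akin and J. Hofbauer, Recurrence of the unfit, *Math. Biosci.* 61 (1982), 51–62.
2. W. E. Hong, *Convergence problems in nonlocal dynamics with nonlinearity*, PhD thesis, Carnegie Mellon University, 2022. arXiv:2205.09213.
3. P.-E. Jabin and H. Liu, On a non-local selection–mutation model with a gradient flow structure, *Nonlinearity* 30 (2017), 4220.
4. R. Kleinberg, G. Piliouras and É. Tardos, Multiplicative updates outperform generic no-regret learning in congestion games, *Proc. STOC*, 2009.
5. S. Łojasiewicz, Sur les trajectoires du gradient d'une fonction analytique, *Seminari di Geometria 1982–1983*, Università di Bologna, 1984, 115–117.
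6. V. Losert and E. Akin, Dynamics of games and genes: discrete versus continuous time, *J. Math. Biol.* 17 (1983), 241–251.
7. Yu. I. Lyubich, G. D. Maistrovskii and Yu. G. Ol'khovskii, Selection-induced convergence to equilibrium in a single-locus autosomal population, *Problems Inform. Transmission* 16 (1980), 66–75. Announced in *Dokl. Akad. Nauk SSSR* 226 (1976), 58–60.
8. W. Ouyang, Y. Liu, T. K. Pong and H. Wang, Kurdyka–Łojasiewicz exponent via Hadamard parametrization, arXiv:2402.00377.
9. I. Panageas and G. Piliouras, Average case performance of replicator dynamics in potential games via computing regions of attraction, *Proc. ACM EC*, 2016. arXiv:1403.3885.
10. *A unified framework for iterate convergence of Bregman proximal methods*, preprint, 2026. arXiv:2608.05536.
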